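\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\WL}{WL}

\begin{document}

\title[The isomorphism problem for graphs on surfaces]{On the Weisfeiler-Leman coloring and the isomorphism problem for graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $3$-connected graph of Euler genus~$g$ with three individualized vertices. We prove that the vertex color classes produced by the $8$-dimensional Weisfeiler-Leman algorithm have size bounded by a polynomial in~$g$. A local form of this statement holds for all $3$-connected graphs without $K_{3,t}$ minor. It implies that isomorphism of $n$-vertex graphs without $K_{3,t}$ minor can be tested in time $2^{(\log t)^{O(1)}}n^{O(1)}$. In particular, graph isomorphism is fixed-parameter tractable with quasipolynomial dependence on the genus. The previous bounds were $2^{O(t^4\log t)}n^{O(1)}$ and $n^{(\log t)^{O(1)}}$.
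\end{abstract}

\maketitle

\section{Introduction}

The $m$-dimensional Weisfeiler-Leman algorithm assigns to a graph~$X$ a canonical coloring $\WL_m(X)$ of the $m$-tuples of vertices. The least $m$ for which this coloring identifies~$X$ is the \emph{WL-dimension} of~$X$, and a bound on it yields an isomorphism test. For planar graphs the picture is now complete. The upper bound~$3$ was obtained in~\cite{KPS}. Li, Ponomarenko, and Zeman~\cite{LPZ} lowered it to~$2$ for schurian polyhedral graphs by studying the orbits of finite spherical groups, and the bound~$2$ for all planar graphs was recently proved in~\cite{GMRV}.

For graphs of Euler genus~$g$, the WL-dimension is at most $4g+3$ by~\cite{GK}, and the graphs of~\cite{CFI} show that linear growth is unavoidable. Hence the Weisfeiler-Leman algorithm alone does not beat the running time $n^{O(g)}$ of the classical tests~\cite{FM,Miller}. The question behind the present paper is how the cost of testing isomorphism really depends on the genus.

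Two incomparable answers are known. On the one hand, the problem is fixed-parameter tractable, see~\cite{Kaw} and, for an arbitrary excluded minor,~\cite{LPPS}. The best explicit bound of this kind that we know of is Neuen's $2^{O(g^4\log g)}n^{O(1)}$, see~\cite{NeuenFPT}. On the other hand, the methods of Babai's quasipolynomial algorithm~\cite{Babai} lead to the bound $n^{(\log g)^{O(1)}}$, see~\cite{NeuenHyp} and, for an arbitrary excluded minor,~\cite{GNW}. Both of Neuen's algorithms work for the graphs without $K_{3,t}$ minor, with $t$ in place of~$g$. Our main result achieves the advantages of both at once.

\begin{theorem}\label{t:main}
Let $t\ge 3$. Isomorphism of $n$-vertex graphs without $K_{3,t}$ minor can be tested in time $2^{(\log t)^{O(1)}}n^{O(1)}$.
\end{theorem}

All constants hidden in the $O$-notation are absolute. A graph of Euler genus at most~$g$ has no $K_{3,2g+3}$ minor, so we obtain the following statement.

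\begin{corollary}\label{c:genus}
Isomorphism of $n$-vertex graphs of Euler genus at most~$g$ can be tested in time $2^{(\log (g+3))^{O(1)}}n^{O(1)}$. In particular, for some absolute constant $\varepsilon>0$, it can be tested in polynomial time if $g\le 2^{(\log n)^\varepsilon}$.
\end{corollary}

The earlier bounds give polynomial time only for $g$ below $(\log n)^{1/4}$. Since every graph has Euler genus less than~$n^2$, a better than quasipolynomial dependence on~$g$ would improve Babai's bound for general graphs. We do not treat an arbitrary excluded minor. There the same running time would give a test for hypergraph isomorphism that is quasipolynomial in the number of points and polynomial in the number of edges, and no such test is known to us.

Theorem~\ref{t:main} rests on a property of the Weisfeiler-Leman coloring. A graph is said to be \emph{rooted} if three distinct vertices of it, the \emph{roots}, are individualized. The classes of the vertex coloring induced by $\WL_m(X)$ are called \emph{fibers}.

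\begin{theorem}\label{t:local}
Let $k\ge 2$, and let $X$ be a rooted $3$-connected graph without $K_{3,k+1}$ minor. Let $Z$ be a component of the subgraph induced by a union of fibers of $\WL_8(X)$. Then $1\le|\Gamma\cap Z|\le k^{15}$ for some fiber~$\Gamma$.
\end{theorem}

On a surface, the conclusion becomes global.

\begin{theorem}\label{t:global}
Let $X$ be a rooted $3$-connected graph of Euler genus~$g$. Then every fiber of $\WL_8(X)$ has size $O((g+1)^{58})$. In particular, this bound holds for the orbits of the pointwise stabilizer of any three vertices in~$\aut(X)$.
\end{theorem}

For a polyhedral graph, the automorphism group is spherical and such a stabilizer has order at most~$2$. Theorem~\ref{t:global} extends this fact to all surfaces. It is a bound of Hurwitz type, although the automorphisms of~$X$ need not act on the surface. The graph $K_{3,2g+2}$ shows that the orbits can have size linear in~$g$, and that the order of the stabilizer admits no polynomial bound. We made no attempt to optimize the exponents or the dimension.

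The starting point of the proof is taken from~\cite{NeuenHyp,NeuenFPT}: three individualized vertices and a large color class tend to produce a $K_{3,t}$ minor. In those papers it is used to split small classes one after another, and the effects of the splittings may multiply without bound. The new step, made in Section~\ref{s:small}, excludes such gradual growth inside a connected union of fibers. Theorem~\ref{t:global} is deduced in Section~\ref{s:surf}. In Section~\ref{s:alg}, we use Theorem~\ref{t:local} to reduce the isomorphism problem to instances of Babai's string isomorphism problem whose size is polynomial in~$t$. The required notation and elementary facts are collected in Section~\ref{s:prelim}.

\section{Stable equivalences}\label{s:prelim}

\subsection{Notation}
All graphs are finite and simple, and $\Omega$ denotes the vertex set of the graph~$X$. For $\Delta\subseteq\Omega$, we write $X[\Delta]$ and $X-\Delta$ for the subgraphs induced by $\Delta$ and by its complement. The set of vertices outside~$\Delta$ that have a neighbor in~$\Delta$ is denoted by $N(\Delta)$. The set $\Delta$ is \emph{connected} if so is $X[\Delta]$, and components are identified with their vertex sets. Concatenation of tuples is written as juxtaposition.

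A \emph{fan} from a vertex $\alpha$ to three other vertices consists of three paths from $\alpha$ to these vertices that have only $\alpha$ in common. In a $3$-connected graph, such a fan always exists. The graph $X$ has a $K_{3,m}$ minor if and only if there are $3+m$ pairwise disjoint connected sets such that each of the first three is adjacent to each of the other~$m$. By Euler's formula, $m\le 2g+2$ if $X$ has Euler genus~$g$.

\subsection{Equitable partitions}
A partition of $\Omega$ into \emph{cells} is \emph{equitable} if the number of neighbors that a vertex has in a given cell depends only on the cell of this vertex. The \emph{quotient graph} has the cells as vertices, and two distinct cells are adjacent in it if an edge of~$X$ joins them.

Walks can be \emph{lifted}: if a walk starts in a cell~$\Delta$, then every vertex of~$\Delta$ is the start of a walk through the same sequence of cells. It follows that if a path of the quotient graph begins at a singleton cell, then the union of its cells is connected.

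\subsection{The Weisfeiler-Leman coloring}
Let $X$ be a rooted graph. Consider an equivalence relation $\sim$ on the tuples of vertices of length at most~$m$, in which equivalent tuples have the same length. We call it a \emph{stable equivalence of depth~$m$} if the following conditions hold whenever $x\sim y$ and these tuples have length~$i$:
\begin{enumerate}
\item[(S1)] $x_a=x_b$ if and only if $y_a=y_b$, the same is true for adjacency, and $x_a=y_a$ if $x_a$ is a root;
\item[(S2)] $(x_{a_1},\ldots,x_{a_j})\sim(y_{a_1},\ldots,y_{a_j})$ for all $j\le m$ and all indices $a_1,\ldots,a_j$;
\item[(S3)] if $i<m$, then there is $f\in\sym(\Omega)$ such that $x\alpha\sim y\alpha^f$ for all $\alpha\in\Omega$.
\end{enumerate}
The classes of $\sim$ on $\Omega$ are its \emph{fibers}. Every root forms a fiber, and for $m\ge2$ the partition into fibers is equitable.

The coloring $\WL_m(X)$ can be computed in time $n^{O(m)}$, where $n=|\Omega|$. Two tuples have the same color if and only if Duplicator wins the bijective $(m+1)$-pebble game from the corresponding position~\cite{CFI,Hella}; shorter tuples are padded by repeating the last entry. Thus $\WL_m(X)$ defines a stable equivalence of depth~$m$.

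Given a tuple $x$ of length at most $m-2$, denote by $\Pi(x)$ the partition of $\Omega$ in which $\alpha$ and $\beta$ share a cell if and only if $x\alpha\sim x\beta$. It refines the partition into fibers, the entries of $x$ form singleton cells, and it is equitable by (S1)--(S3). The next lemma replaces the orbit-stabilizer theorem.

\begin{lemma}\label{l:index}
Let $x$ be a tuple of length $i\le m-2$ whose entries lie in fibers of size at most~$s$. Then every cell of $\Pi(x)$ contained in a fiber $\Gamma$ has size at least $|\Gamma|/s^i$.
\end{lemma}
\begin{proof}
Let $\alpha\in\Gamma$, let $\Lambda$ be its cell, and let $R$ be the class of the tuple $x\alpha$. By (S2) and (S3), each vertex of $\Gamma$ is the last entry of a tuple in~$R$. Hence $|R|\ge|\Gamma|$. On the other hand, at most $s^i$ tuples are equivalent to~$x$, and by (S3) each of them has exactly $|\Lambda|$ extensions in~$R$. Hence $|R|\le s^i|\Lambda|$.
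\end{proof}

\begin{lemma}\label{l:comp}
Let $\sim$ be a stable equivalence of depth $m\ge3$, and let $\Delta$ be a union of its fibers.
\begin{enumerate}
\item[(1)] If $\alpha\beta\sim\alpha'\beta'$ and $\alpha,\beta$ lie in one component of $X[\Delta]$, then so do $\alpha',\beta'$.
\item[(2)] If two components $Z$ and $Z'$ of $X[\Delta]$ meet a common fiber, then $|\Gamma\cap Z|=|\Gamma\cap Z'|$ for every fiber~$\Gamma$.
\item[(3)] For each component $Z$ of $X[\Delta]$, there is a stable equivalence of depth $m-2$ such that all nonempty sets $\Gamma\cap Z$, with $\Gamma$ a fiber of~$\sim$, are fibers of it.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on the distance between $\alpha$ and $\beta$ in $X[\Delta]$. If it is zero, apply (S1). Otherwise, let $\gamma\in\Delta$ be a neighbor of $\beta$ that is closer to~$\alpha$. By (S3), we have $\alpha\beta\gamma\sim\alpha'\beta'\gamma'$ for some~$\gamma'$. This vertex lies in $\Delta$ and is adjacent to~$\beta'$, and the induction hypothesis applies to $\alpha\gamma\sim\alpha'\gamma'$.

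(2) Take equivalent vertices $\alpha\in Z$ and $\alpha'\in Z'$. The permutation given by (S3) preserves each fiber and, by~(1), takes $Z$ onto~$Z'$.

(3) For tuples of length at most $m-2$, write $x\approx y$ if $\zeta x\sim\zeta'y$ for some $\zeta,\zeta'\in Z$. To verify transitivity, assume also that $\eta y\sim\eta'z$ with $\eta,\eta'\in Z$. By (S3), there is $\zeta''$ such that $\eta y\zeta'\sim\eta'z\zeta''$, and $\zeta''\in Z$ by~(1). Then $\zeta x\sim\zeta'y\sim\zeta''z$, as required. Conditions (S1)--(S3) for $\approx$ follow from those for~$\sim$.

Finally, let $\alpha\in Z$. If $\alpha\approx\beta$, then $\alpha\sim\beta$, and $\beta\in Z$ by~(1). Conversely, if $\beta\in Z$ and $\alpha\sim\beta$, then $\alpha\alpha\sim\beta\beta$ and hence $\alpha\approx\beta$.
\end{proof}

\section{Small fibers}\label{s:small}

Throughout this section, $k\ge2$. We first show that large cells are cut off from all singleton cells by at most two small cells.

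\begin{lemma}\label{l:cut}
Let $Y$ be a graph without $K_{3,k+1}$ minor, equipped with an equitable partition. Let $Z$ be a nonempty connected set meeting only cells of size greater than~$k$. Then there is a union of cells $B\supseteq Z$ such that $B$ contains no singleton cell and $N(B)$ is a union of at most two cells, each of size at most~$k$.
\end{lemma}
\begin{proof}
Call a cell \emph{large} if its size exceeds~$k$. Call a set of cells \emph{good} if it is connected in the quotient graph, contains no singleton cell, and has at most two neighbors in the quotient graph.

Every large cell $\Gamma$ belongs to a good set. Indeed, suppose that the quotient graph has a fan from $\Gamma$ to three singleton cells. For each path of the fan, the union of its cells other than $\Gamma$ is connected and adjacent to every vertex of~$\Gamma$. This gives a $K_{3,|\Gamma|}$ minor, which is impossible. By Menger's theorem, some set of at most two cells other than $\Gamma$ meets every path from $\Gamma$ to a singleton cell. After its removal, the component of $\Gamma$ is good.

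Let $\mathcal B$ be an inclusion-maximal good set containing a cell that meets~$Z$. We claim that no neighbor of $\mathcal B$ is large. Assume that $\Gamma$ is a large neighbor, and take a good set $\mathcal B'$ containing~$\Gamma$. By maximality, $\mathcal B\not\subseteq\mathcal B'$. Since $\mathcal B\cup\{\Gamma\}$ is connected, some neighbor of $\mathcal B'$ lies in~$\mathcal B$. Thus each of $\mathcal B$ and $\mathcal B'$ has at most one neighbor outside $\mathcal B\cup\mathcal B'$. This union is therefore good, contrary to the maximality of~$\mathcal B$.

The cells meeting $Z$ are large and form a connected set, so by the claim they all belong to~$\mathcal B$. It remains to take for $B$ the union of the cells of~$\mathcal B$.
\end{proof}

\begin{lemma}\label{l:paths}
Let $\Gamma_0,\ldots,\Gamma_p$ be a path in the quotient graph of an equitable partition, with $|\Gamma_i|\ge|\Gamma_0|$ for all~$i$. Then there are $|\Gamma_0|$ pairwise disjoint paths, each of which passes through these cells in the given order.
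\end{lemma}
\begin{proof}
For each $i<p$, distribute a flow of value $|\Gamma_0|$ equally among the edges from $\Gamma_i$ to $\Gamma_{i+1}$. Since the partition is equitable, this is a flow from $\Gamma_0$ to $\Gamma_p$, and each vertex of $\Gamma_i$ carries the amount $|\Gamma_0|/|\Gamma_i|\le1$. Now apply the integrality theorem for flows with unit vertex capacities.
\end{proof}

The following theorem is the key point of the paper. In its proof we find many disjoint paths between two connected sets. Lemma~\ref{l:cut} forces any two of these paths to be close to each other, and this produces the third connected set of a forbidden minor.

\begin{theorem}\label{t:conn}
Let $X$ be a rooted $3$-connected graph without $K_{3,k+1}$ minor, equipped with a stable equivalence of depth~$5$. Then every nonempty connected union of fibers contains a fiber of size at most~$k^{15}$.
\end{theorem}
\begin{proof}
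Assume on the contrary that $Z$ is a nonempty connected union of fibers, all of size greater than~$k^{15}$. In the subgraph induced by all fibers of size greater than~$k^7$, let $Z'$ be the component containing~$Z$. By lifting paths that end in~$Z$, we see that $Z'$ is a union of fibers. It contains no root.\medskip

{\bf Claim 1.} {\it There are a fiber $U\subseteq N(Z')$ with $k^2<|U|\le k^7$ and a connected union of fibers $A$, disjoint from $U\cup Z'$, such that every vertex of $U$ has a neighbor in~$A$.}

\begin{proof}
As $X$ is $3$-connected, there are three disjoint paths from the roots to $Z'$, each of which meets $Z'$ only in its last vertex. Let $\alpha_1,\alpha_2,\alpha_3\in N(Z')$ be their penultimate vertices. By the definition of~$Z'$, their fibers have size at most~$k^7$.

Suppose that all three fibers have size at most~$k^2$. By Lemma~\ref{l:index}, the cells of $\Pi(\alpha_1\alpha_2\alpha_3)$ contained in $Z'$ have size greater than $k^7/k^6=k$. Let $B\supseteq Z'$ be the set given by Lemma~\ref{l:cut}. Then the three singleton cells $\{\alpha_i\}$ lie in $N(B)$, a contradiction.

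Thus the fiber $U$ of some $\alpha_i$ has size greater than~$k^2$. The path from a root to $\alpha_i$ avoids~$Z'$. Hence, in the quotient graph on the fibers, there is a path from a root to $U$ none of whose fibers lies in~$Z'$. Let $A$ be the union of the fibers of this path other than~$U$.
\end{proof}

In the same quotient graph, choose a shortest path from $U$ to a fiber contained in $Z$, subject to the condition that all its fibers except $U$ lie in~$Z'$. Apply Lemma~\ref{l:paths} to it and delete the last vertex of each resulting path. We obtain pairwise disjoint paths $P_\alpha$, $\alpha\in U$, in the graph $X-(A\cup Z)$. The path $P_\alpha$ starts at $\alpha$ and ends at a vertex adjacent to~$Z$. In particular, it is adjacent to both $A$ and~$Z$.\medskip

{\bf Claim 2.} {\it Any two distinct vertices $\alpha,\beta\in U$ are joined by a walk in $X-(A\cup Z)$ that meets at most $k$ of the paths $P_\gamma$, $\gamma\in U$.}

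\begin{proof}
Let $Y$ be obtained from $X$ by contracting $A$ to a vertex~$\omega$. This graph has no $K_{3,k+1}$ minor. The set $\{\omega\}$ and the cells of $\Pi(\alpha\beta)$ outside $A$ form an equitable partition of~$Y$. By Lemma~\ref{l:index}, its cells contained in $Z$ have size greater than $k^{15}/k^{14}=k$. Let $B\supseteq Z$ be the set given by Lemma~\ref{l:cut}. Then $\omega,\alpha,\beta\notin B$.

If a path $P_\gamma$ has a vertex outside $B$, then it meets $N(B)$, because its end is adjacent to~$Z$. Suppose that $\omega\notin N(B)$. Then $U\cap B=\varnothing$, and so all the paths $P_\gamma$ meet $N(B)$. This gives $|U|\le2k\le k^2$, contrary to Claim~1. Thus $\omega\in N(B)$. Since $P_\alpha$ meets $N(B)$ and avoids~$\omega$, we conclude that
$$
N(B)=\{\omega\}\cup\Gamma,
$$
where $\Gamma$ is a cell of size at most~$k$. Moreover, every path $P_\gamma$ that has a vertex outside~$B$ meets~$\Gamma$.

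Let $Q_\alpha$ and $Q_\beta$ be the initial segments of $P_\alpha$ and $P_\beta$ up to their first vertices in~$\Gamma$. Both segments avoid $B\cup\{\omega\}$. Lift the reverse of $Q_\beta$, starting from the last vertex of~$Q_\alpha$. The lifted walk also avoids $B\cup\{\omega\}$, because this set is a union of cells. It ends at $\beta$, because $\{\beta\}$ is a cell. Together with $Q_\alpha$, it forms a walk from $\alpha$ to $\beta$ in $X-(A\cup B)$. Every path $P_\gamma$ meeting this walk also meets~$\Gamma$, and there are at most $k$ such paths.
\end{proof}

Define a graph $H$ on~$U$ as follows: two vertices $\beta$ and $\gamma$ are adjacent if $P_\beta$ and $P_\gamma$ are joined by a path of $X-(A\cup Z)$ having no inner vertex on any of the paths~$P_\delta$, $\delta\in U$. Fix $\alpha\in U$, and denote by $U_i$ the set of vertices at distance $i$ from $\alpha$ in~$H$. By Claim~2,
$$
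U=\{\alpha\}\cup U_1\cup\dots\cup U_{k-1}.
$$
Let $i\ge1$. Delete from $X$ the sets $A$ and $Z$ and all the paths $P_\beta$ with $\beta\in U_i$. Let $D$ be the component of the remaining graph that contains~$P_\alpha$. It contains every $P_\gamma$ with $\gamma\in U_j$ and $j<i$, and hence is adjacent to every $P_\beta$ with $\beta\in U_i$. These paths and the connected sets $A$, $Z$, $D$ form a $K_{3,|U_i|}$ minor. Therefore $|U_i|\le k$, and
$$
|U|\le1+k(k-1)\le k^2,
$$
which contradicts Claim~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
By Lemma~\ref{l:comp}(3), there is a stable equivalence of depth at least~$5$ for which $Z$ is a union of fibers, namely of the nonempty sets $\Gamma\cap Z$. Apply Theorem~\ref{t:conn} to it.
\end{proof}

\section{Graphs on surfaces}\label{s:surf}

Theorem~\ref{t:local} shows that a very large fiber is spread over many components. On a surface, only few of these can be nonplanar, whereas the planar ones are almost rigid. We begin with the second fact. Recall that in the automorphism group of a polyhedral graph, the stabilizer of an edge has order at most~$4$ and the pointwise stabilizer of three vertices has order at most~$2$. Indeed, this group acts by orthogonal transformations on a convex polytope realizing the graph~\cite{Mani}. The same bounds obviously hold for a cycle.

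\begin{lemma}\label{l:planar}
Let $Y$ be a connected planar graph with a fan from $\alpha$ to $\beta_1,\beta_2,\beta_3$. Assume that a group $G\le\aut(Y)$ fixes each~$\beta_i$. Then $|\alpha^G|\le4$.
\end{lemma}
\begin{proof}
The cut vertices separating $\beta_i$ from $\beta_j$ have distinct distances from $\beta_i$ and hence are fixed by~$G$. So we may assume that all $\beta_i$ lie in one component of $Y-\{\alpha\}$. Then the first edges of the three paths of the fan lie in one block~$Y'$. Let $\beta_i'$ be the vertex of $Y'$ nearest to~$\beta_i$. The $i$th path runs inside $Y'$ from $\alpha$ to $\beta'_i$, so $\beta'_1,\beta'_2,\beta'_3$ and $\alpha$ are pairwise distinct. In any other block, two of the $\beta_i$ have the same nearest vertex. Therefore $G$ preserves $Y'$ and fixes each~$\beta_i'$. Thus we may assume that $Y$ is $2$-connected.

Consider Tutte's canonical decomposition of~$Y$, see~\cite{Tutte}. It is a tree-decomposition with nodes of two kinds: \emph{hinges}, which are pairs of vertices, and \emph{torsos}, which are cycles or polyhedral graphs. Every edge of the tree joins a torso to a hinge that is an edge of this torso. The group $G$ acts on the tree and preserves the kinds of nodes. The nodes containing $\beta_i$ form a $G$-invariant subtree, so one of them is fixed by~$G$. Let $\mathcal T$ be the smallest subtree containing the three fixed nodes so obtained. Then $G$ fixes every node of~$\mathcal T$.

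Some node of $\mathcal T$ contains $\alpha$, for otherwise a hinge not containing $\alpha$ would meet all three paths of the fan. If this node is a hinge, then $|\alpha^G|\le2$. If it is a torso having a neighbor in~$\mathcal T$, then $G$ stabilizes an edge of this torso. In the remaining case, it is the only node of $\mathcal T$, and $G$ fixes three of its vertices. In both cases, $G$ induces on the torso a group of order at most~$4$.
\end{proof}

\begin{lemma}\label{l:pack}
Let $X$ be a graph of Euler genus $g$, and let $k=2g+2$. Let $Z_1,\ldots,Z_c$ be pairwise disjoint connected sets. Assume that for each $i$ there is a three-element set $S_i\subseteq N(Z_i)$, disjoint from $Z_1\cup\dots\cup Z_c$, such that the graph $Y_i=X[Z_i\cup S_i]$ is nonplanar. Then $c\le48k^4$.
\end{lemma}
\begin{proof}
Since $X$ has no $K_{3,k+1}$ minor, each set occurs at most $k$ times among the~$S_i$. Put $p=4g+3$, and assume that $c>48k^4$. Then there are more than $48k^3\ge 3!\,(p-1)^3$ distinct sets~$S_i$. By the sunflower lemma~\cite{ER}, some $p$ of them, say $S_1,\ldots,S_p$, have all pairwise intersections equal to one set $S$, where $|S|\le2$.

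If $|S|\le1$, then $Y_1\cup\dots\cup Y_p$ has Euler genus at least $p>g$, because the Euler genus is additive over components and blocks~\cite[Section~4.4]{MT}. This is impossible.

Thus $S=\{\mu,\nu\}$. Embed $X$ in a closed surface of Euler genus~$g$. For each $i\le p$, choose a path $P_i$ from $\mu$ to $\nu$ whose interior is nonempty and contained in~$Z_i$. These paths divide the surface into regions. For a region $R$, let $\chi(R)$ be its Euler characteristic and $\ell(R)$ the number of sides of the paths on its boundary; the latter number is even and positive. By Euler's formula, $\sum_R\chi(R)=p-g$. Since $\sum_R\ell(R)=2p$, we obtain
$$
\sum_R\bigl(\ell(R)-2\chi(R)\bigr)=2g.
$$
Call $R$ a \emph{lune} if it is a disk and $\ell(R)=2$. The summand is zero for a lune, and is at least $\ell(R)/2$ for any other region. Hence at most $4g<p$ of the paths are incident with a region that is not a lune.

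It follows that some $P_i$ has lunes on both sides. Since $p\ge3$, these two lunes and the interior of $P_i$ form an open disk bounded by two other paths $P_j$ and~$P_l$. The graph $Y_i-S$ is connected, meets this disk, and is disjoint from its boundary. Therefore $Y_i$ is drawn in the closed disk, except possibly for the edge $\mu\nu$, whose ends lie on the boundary. Thus $Y_i$ is planar, a contradiction.
\end{proof}

We also need the main theorem of~\cite{KPS}: if Duplicator wins the bijective $4$-pebble game on a planar graph and another graph, then the two graphs are isomorphic. The theorem remains true when some vertices are individualized, because these can be marked by attaching distinct large numbers of leaves.

\begin{proof}[Proof of Theorem~\ref{t:global}]
Put $k=2g+2$ and $T=48k^{19}$, and let $\sim$ be the stable equivalence defined by $\WL_8(X)$. We prove that every fiber has size at most~$4kT^3$. Assume that a fiber $\Gamma$ is larger. Let $\Delta$ be the union of all fibers of size greater than~$T$, and let $Z_1,\ldots,Z_c$ be the components of $X[\Delta]$ that meet~$\Gamma$.

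By Theorem~\ref{t:local}, there is a fiber $\Gamma'$ with $1\le|\Gamma'\cap Z_1|\le k^{15}$. By Lemma~\ref{l:comp}(2), we have $|\Gamma'|=c\,|\Gamma'\cap Z_1|$. Since $|\Gamma'|>T$, this yields
\begin{equation}\label{e:many}
c>48k^4.
\end{equation}

Let $Z$ be one of the $Z_i$, and let $\alpha\in\Gamma\cap Z$. Take a fan from $\alpha$ to the roots, and let $\beta_1,\beta_2,\beta_3$ be the first vertices of its paths outside~$\Delta$. Put $x=\beta_1\beta_2\beta_3$ and $Y=X[Z\cup\{\beta_1,\beta_2,\beta_3\}]$. By~\eqref{e:many} and Lemma~\ref{l:pack}, it suffices to verify that $Y$ is nonplanar.

Let $\Lambda$ be the cell of $\Pi(x)$ containing~$\alpha$. By Lemma~\ref{l:index}, we have $|\Lambda|>4k$. Given $\alpha'\in\Lambda$, apply (S3) to $x\alpha\sim x\alpha'$. The resulting permutation preserves~$\Lambda$ and the neighborhood of each~$\beta_j$. By Lemma~\ref{l:comp}(1), it takes $Z$ onto the component of $X[\Delta]$ containing~$\alpha'$. Thus all components meeting $\Lambda$ contain equally many of its vertices and are adjacent to $\beta_1$, $\beta_2$, and~$\beta_3$. There are at most $k$ such components, and so $|\Lambda\cap Z|\ge5$.

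Now let $\alpha'\in\Lambda\cap Z$. Consider the bijective $4$-pebble game on two copies of~$Y$, with $x\alpha$ individualized in the first copy and $x\alpha'$ in the second. Duplicator wins by maintaining the relation $x\alpha z\sim x\alpha'z'$, where $z$ and $z'$ are the tuples of pebbled vertices. Indeed, when at most three pairs of pebbles are placed, these tuples have length at most~$7$. So (S3) provides a permutation, and this permutation fixes each $\beta_j$ and preserves~$Z$.

If $Y$ were planar, then by the theorem of~\cite{KPS} some automorphism of $Y$ would fix each $\beta_j$ and take $\alpha$ to~$\alpha'$. The orbit of $\alpha$ under the stabilizer of the $\beta_j$ would then have at least five elements, contrary to Lemma~\ref{l:planar}. This proves the bound on the fibers. The statement on the orbits follows, because every automorphism fixing the roots preserves each fiber.
\end{proof}

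\section{Proof of Theorem~\ref{t:main}}\label{s:alg}

\subsection{}
Cosets of permutation groups are represented by generators and a representative. We use the standard polynomial-time algorithms for them, including the computation of preimages under an action~\cite{Seress}. We also use Babai's theorem on string isomorphism~\cite{Babai}: given a permutation group of degree $N$ and two colorings of its points, the set of its elements that take the first coloring to the second can be computed in time $2^{(\log N)^{O(1)}}$, apart from a polynomial in the size of the input.

Let $H\le\sym(\Lambda)$, and let $H\theta$ be a coset of bijections $\Lambda\to\Lambda'$. Let $\Lambda_1$ and $\Lambda_2$ be $H$-invariant sets, and assume that $\Lambda_1\times\Lambda_2$ and its image under $\theta$ are colored. The requirement that a bijection preserve these colors is called a \emph{constraint of size} $|\Lambda_1||\Lambda_2|$. The elements of $H\theta$ satisfying a constraint of size $N$ form a coset or the empty set. This set can be found in time $2^{(\log N)^{O(1)}}|\Lambda|^{O(1)}$. To do so, pull the second coloring back by $\theta$, apply Babai's theorem to the group induced by $H$ on $\Lambda_1\times\Lambda_2$, and take the preimage. Imposing constraints one at a time is the classical method for graphs with small color classes~\cite{FHL}.

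By the well-known reduction of Hopcroft and Tarjan~\cite{HT}, it suffices to test isomorphism of $3$-connected graphs with colored vertices and arcs. Namely, one roots the canonical tree of blocks and $3$-connected components at its center and processes it from the leaves. Each subtree already processed is replaced by a color on the vertex or the arcs at which it is attached. This takes polynomially many tests on colored $3$-connected components, and these are minors of the input graphs.

So let $X$ and $X'$ be colored $3$-connected graphs with at most $n$ vertices and without $K_{3,k+1}$ minor, where $k=t-1$. Choose roots in $X$ and try all of the at most $n^3$ choices of roots in~$X'$. It remains to decide whether there is an isomorphism respecting the roots. Compute $\WL_8$ for the two underlying rooted graphs, with common names for the colors, and put $T=k^{15}$.

\subsection{}
We describe a canonical decomposition of~$X$; the graph $X'$ is treated in the same way. Put $\Omega_0=\Omega$. Let $\Omega_{j+1}$ consist of all $\alpha\in\Omega_j$ such that the component of $\alpha$ in $X[\Omega_j]$ contains more than $T$ vertices of the fiber of~$\alpha$. By Lemma~\ref{l:comp}(2) and induction, every $\Omega_j$ is a union of fibers. The components of $X[\Omega_j]$ are called the \emph{pieces of level~$j$}. The only piece of level~$0$ is~$\Omega$.

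By Theorem~\ref{t:local}, every piece of level $j$ has a vertex outside~$\Omega_{j+1}$. Therefore there are at most $n$ pieces in total, and they can be found in polynomial time. Add to the color of each vertex its Weisfeiler-Leman color and the largest $j$ such that the vertex lies in~$\Omega_j$. Every isomorphism respecting the roots preserves these new colors.

Let $Z$ be a piece of level~$j$. Its \emph{children} are the pieces of level $j+1$ contained in it. Put
$$
\bar Z=Z\cup N(Z)\qquad\text{and}\qquad B_Z=\bar Z\setminus\Omega_{j+1},
$$
and regard both sets as colored induced subgraphs. The set $\bar Z$ is the disjoint union of $B_Z$ and the children of~$Z$. Distinct children are nonadjacent, and $N(W)\subseteq B_Z$ for each child~$W$. Two children $W$ and $W'$ are said to have the same \emph{type} if the colored graphs $\bar W$ and $\bar W'$ are isomorphic.

\begin{lemma}\label{l:bag}
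Each color occurs at most $T$ times in $B_Z$, and $Z$ has at most $27kT^3$ children of each type.
\end{lemma}
\begin{proof}
A fiber $\Gamma$ meeting $B_Z$ is contained in $\Omega_i\setminus\Omega_{i+1}$ for some $i\le j$. The set $\Gamma\cap\bar Z$ lies in the piece of level $i$ containing~$Z$. By the definition of $\Omega_{i+1}$, this piece has at most $T$ vertices in~$\Gamma$. This proves the first statement.

A child $W$ contains no root, and hence $|N(W)|\ge3$. Choose three vertices in~$N(W)$, and let $S$ be the set of all vertices of $B_Z$ having the color of one of them. Then $|S|\le3T$, and every child of the same type as $W$ has three neighbors in~$S$. Any three vertices are adjacent to at most $k$ common children, since $X$ has no $K_{3,k+1}$ minor. So there are at most $k(3T)^3$ children of this type.
\end{proof}

\subsection{}
We compute the set $\iso(\bar Z,\bar Z')$ of color-preserving isomorphisms for all pairs of pieces $Z,Z'$ of the same level, each taken from $X$ or~$X'$. The levels are processed in decreasing order, and level~$0$ gives the answer. When we come to $Z$ and~$Z'$, the types of their children and all isomorphisms between the children are already known.

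Let $\Lambda$ be the disjoint union of $B_Z$ and of one copy of $\bar W$ for each child $W$ of~$Z$. Define $\Lambda'$ similarly. Consider the bijections $\Lambda\to\Lambda'$ that map $B_Z$ onto $B_{Z'}$ preserving the vertex colors, and map each copy of a graph $\bar W$ isomorphically onto a copy of some~$\bar W'$. If there are no such bijections, then $\iso(\bar Z,\bar Z')=\varnothing$. Otherwise they form a coset of a group~$H$, and this coset is computable in polynomial time. Here $H$ is the direct product of the symmetric groups of the color classes of $B_Z$ and of the wreath products $\aut(\bar W)\wr\sym(m)$, one for each type, where $m$ is the number of children of this type.

We impose on this coset the following constraints.
\begin{enumerate}
\item[(1)] For any two color classes $\Lambda_1,\Lambda_2$ of $B_Z$, the arcs in $\Lambda_1\times\Lambda_2$ and their colors must be preserved.
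\item[(2)] For each type and each color class $\Lambda_2$ of $B_Z$, let $\Lambda_1$ be the set of all copies of vertices of $\Lambda_2$ in the graphs $\bar W$ of this type. The relation ``is a copy of'' on $\Lambda_1\times\Lambda_2$ must be preserved.
\end{enumerate}
All the sets $\Lambda_1$ and $\Lambda_2$ are $H$-invariant. There are $O(n^2)$ constraints, and by Lemma~\ref{l:bag} each has size at most $27kT^5=27k^{76}$.

A bijection satisfying the constraints~(2) induces a bijection $\bar Z\to\bar Z'$. If it also satisfies the constraints~(1), then the induced bijection is an isomorphism, because every edge of $\bar Z$ lies in $B_Z$ or in some~$\bar W$, and similarly for~$\bar Z'$. Conversely, every isomorphism $\bar Z\to\bar Z'$ preserves the levels of vertices. Hence it maps $B_Z$ onto $B_{Z'}$ and children onto children, and so arises in this way.

Since $|\Lambda|=O(n^2)$, the set $\iso(\bar Z,\bar Z')$ is found in time $2^{(\log k)^{O(1)}}n^{O(1)}$. There are $O(n^2)$ pairs of pieces, and the theorem follows.\hfill$\square$

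\end{document}
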